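\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}_{*,*}}
\newcommand{\Hs}{H_{*,*}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\HZ}{\mathbf{H}\Z}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\limone}{\operatorname{lim}^1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short proof of strong convergence for the motivic Adams spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42 (primary), 55T15 (secondary)}
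\keywords{Motivic Adams spectral sequence, strong convergence, Bockstein homology}

\begin{abstract}
We give a short proof of the theorem of Kylling and Wilson on convergence of the mod $\ell$ motivic Adams spectral sequence over a field, assumed to have finite virtual cohomological dimension when $\ell=2$.
The spectral sequence converges strongly for the sphere spectrum in positive stems and for Moore spectra in all stems, and strong convergence fails for the sphere spectrum over number fields.
The proof also gives strong convergence in stem zero.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The groups on the $E_2$-page of the motivic Adams spectral sequence are often infinite.
One of them can then support infinitely many differentials, and Boardman's obstruction $RE_\infty$ to strong convergence can be nonzero.

Let $\ell$ be a prime and $F$ a field of characteristic different from $\ell$, with $\vcd(F)<\infty$ if $\ell=2$.
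The main theorem of Kylling and Wilson \cite[Corollaries 6.1, 6.5 and 7.8]{KW} makes three assertions about the mod $\ell$ motivic Adams spectral sequence over $F$.
For the sphere spectrum $\S$ it converges strongly in positive stems.
For the Moore spectra $\S/\ell^e$ it converges strongly in all stems.
Finally, if $F$ is a number field, then $RE_\infty(\S)$ is nonzero in stem $-1$, in each weight $w<-1$ and all sufficiently high filtrations.
We prove these assertions as Corollaries \ref{cor:sphere}, \ref{cor:moore} and \ref{cor:number}.
The first is obtained in all stems $\geq 0$, a bound which is sharp by the third.

The idea is to resolve by integral motivic cohomology.
Let $J$ be the fiber of $\S\to\HZ$.
The Bockstein on the homology of $J$ is a Koszul differential, and it is exact.
As a result the $\Ext$-groups of $J$ are computed by a complex whose $s$'th term sits inside the homology of $J^{\wedge (s+1)}$.
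In contrast to the cobar complex, this homology has all its generators in stems greater than $s$, since $\tau_0$ no longer contributes.
At odd primes, and over fields of finite cohomological dimension, the complex is therefore zero in a fixed stem and weight for large $s$.
In the remaining case it only involves Milnor $K$-theory of large degree, where $\rho$ acts bijectively.
This count of degrees shows that
\[
\S\longrightarrow \HZ\vee \S[\rho^{-1}]
\]
is an isomorphism on $E_2$-pages in high filtration (Theorem \ref{thm:split}).
The spectral sequence of the first summand is a Bockstein spectral sequence, and the $E_2$-page of the second is a regraded topological $E_2$-page with extended scalars.
All three assertions are read off from these two summands.

The substantial inputs are the norm residue theorem and the structure of the dual motivic Steenrod algebra, which are needed even to write down the $E_2$-page.
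No result of \cite{KW} is used, and $F$ need not be perfect.

\subsection*{Previous work}
The spectral sequence was studied by Morel \cite{Mor99} and by Dugger and Isaksen \cite{DI10}.
Its abutment was identified with an $(\ell,\eta)$-completion by Hu, Kriz and Ormsby \cite{HKO11} and by Mantovani \cite{Man}.
That identification is a separate question, and plays no role here.

The only earlier proof of the theorem that we know of is the one in \cite{KW}.
At the prime $2$ it compares $\S$ with Bachmann's spectrum $\mathbf{H}\widetilde{\Z}$.
This calls for the motivic cohomology of several homotopy modules, their $\Ext$-groups and Yoneda products, a duality theorem for nonfree modules, the vanishing region of Guillou and Isaksen over $\mathbb{R}$ \cite{GI}, a change of base field, and the differentials for Witt motivic cohomology mod $2^e$.
Odd primes are handled by a further spectral sequence, and number fields by the motivic cohomology of rings of integers.
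None of these steps is needed below.
We do keep four ideas from \cite{KW}: comparing $\S$ with a simpler spectrum in high filtration, viewing the $\ell$-adic tower of $\HZ$ as an Adams resolution, using $h_1$-linearity in Milnor--Witt degree $1$, and finding long differentials at primes whose residue fields have many $\ell$-power roots of unity.

Our other ingredients also have precedents.
The comparison of the topological sphere with $H\Z$ in high filtration is due to Adams \cite{Ada}, and the interplay of two Adams resolutions was studied by Miller \cite{Mil}.
The exactness in Lemma \ref{lem:koszul} is classical in topology \cite{Koc}, and its motivic form appears in work of Dundas and {\O}stv{\ae}r \cite[Lemma 2.3]{DO}.
Lemma \ref{lem:rho} is a calculation of Dugger and Isaksen over $\mathbb{R}$ \cite[Theorem 4.1]{DI17}, which carries over to any field.
Lemma \ref{lem:bounded} is an easy instance of the genericity argument of Hopkins, Palmieri and Smith \cite{HPS}.
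We include proofs of these three lemmas.

\subsection*{Organization of this paper}
Section \ref{sec:recall} lists the standard facts we use.
Section \ref{sec:high} contains the comparison in high filtration, and Section \ref{sec:rho} describes the $\rho$-inverted sphere.
The convergence results are deduced in Section \ref{sec:strong}, and number fields are treated in Section \ref{sec:number}.

\subsection*{Notation}
The hypotheses on $\ell$ and $F$ stated above are in force throughout.
Spectra are motivic spectra over $F$, and unadorned tensor products are over $\F_\ell$.
In a statement about fixed $(n,w)$, the bound implicit in $s\gg0$ may depend on $(n,w)$.
\begin{center}
\footnotesize
\begin{tabular}{l|l}
$H$, $\beta$ & $\HZ/\ell$, its Bockstein\\
$\Hs(X)$, $\Hs$, $\A$ & $\pi_{*,*}(H\wedge X)$, $\Hs(\S)$, $\Hs(H)$\\
$k_*$, $\vcd(F)$ & $K^M_*(F)/\ell$, $\cd_2(F(\sqrt{-1}))$\\
$J$, $J^a$, $L$ & fiber of $\S\to\HZ$, its $a$'th smash power, $\S[\rho^{-1}]$\\
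$s$, $n$, $w$, $n-w$ & filtration, stem, weight, Milnor--Witt degree\\
$E_r^s(X)_{n,w}$ & Adams $E_r$-term, written $E_r^{s,n+s,w}(X)$ in \cite{KW}\\
$U_r(n,w)$ & image of $\pi_{n,w}(\HZ/\ell^r)\to H_{n,w}$
\end{tabular}
\end{center}

\section{Recollections on motivic cohomology and Adams towers}
\label{sec:recall}
This section records the background in the form in which we apply it.

\subsection*{The coefficients}
By the norm residue theorem \cite{Voe03b,Voe11}, the group $\pi_{p,q}(\HZ/\ell^r)$ is the Galois cohomology group $H^{-p}(F,\Z/\ell^r(-q))$ if $q\leq p\leq 0$, and is zero otherwise.
For $\ell=2$ this gives $\Hs=k_*[\tau]$, with $k_a$ in bidegree $(-a,-a)$ and $\tau$ in bidegree $(0,-1)$.
We have $\beta\tau=\rho$ and $\beta\rho=0$, where $\rho\in k_1$ is the class of $-1$.
The long exact Galois cohomology sequence of $F(\sqrt{-1})/F$ shows that $\rho\colon k_a\to k_{a+1}$ is bijective for $a>\vcd(F)$.
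(If $-1$ is a square, both groups are zero.)
Hence for $\ell=2$
\begin{equation}\label{eq:vcd}
H_{p,q}\to \Hs[\rho^{-1}]_{p,q}\quad\text{is bijective for } p<-\vcd(F).
\end{equation}
This is our only use of the hypothesis on $\vcd(F)$.

\subsection*{The dual Steenrod algebra}
We use the following from \cite[\S12]{Voe03a} and \cite[Theorems 1.1 and 5.6]{HKO17}.
The $H$-module $H\wedge H$ is free on the monomials $\prod_{i\geq0}\tau_i^{\epsilon_i}\prod_{i\geq1}\xi_i^{r_i}$ with $\epsilon_i\in\{0,1\}$ and $r_i\geq 0$, where
\[
|\tau_i|=(2\ell^i-1,\ell^i-1),\qquad |\xi_i|=(2\ell^i-2,\ell^i-1).
\]
With $\xi_0=1$, the coproduct is
\[
\Delta\tau_i=\tau_i\otimes1+\sum_{j=0}^i\xi_{i-j}^{\ell^j}\otimes\tau_j,\qquad
\Delta\xi_i=\sum_{j=0}^i\xi_{i-j}^{\ell^j}\otimes\xi_j .
\]
For $\ell=2$ the defining relations are $\tau_i^2=(\tau+\rho\tau_0)\xi_{i+1}+\rho\tau_{i+1}$, the two units agree on $k_*$, and $\eta_R(\tau)=\tau+\rho\tau_0$.

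The Bockstein acts on $\Hs(X)$ by $\beta\wedge1$ and satisfies the Leibniz rule.
On $\A$ there is a second derivation $\beta'=1\wedge\beta$, which is left $\Hs$-linear in the graded sense.
As $\beta$ is dual to $\tau_0$, the operations $\beta$ and $\beta'$ extract, up to sign, the coefficients of $\tau_0\otimes-$ and of $-\otimes\tau_0$ in the coproduct. Thus
\begin{equation}\label{eq:bock}
\beta\tau_0=\pm1,\quad \beta\tau_i=\beta\xi_i=0\ \ (i\geq1),\qquad\qquad
\beta'\tau_i=\pm\xi_i,\quad \beta'\xi_i=0\ \ (i\geq0).
\end{equation}
The signs will not matter.

\subsection*{The elements $\rho$ and $\eta$}
A unit $u\in F^\times$ defines $[u]\in\pi_{-1,-1}(\S)$, whose Hurewicz image is the class of $u$ in $k_1$.
The Hopf map $\eta\in\pi_{1,1}(\S)$ satisfies $[uv]=[u]+[v]+\eta[u][v]$ \cite[\S6.3]{Mor04}.
Writing $\rho=[-1]$ and taking $u=v=-1$ we get
\begin{equation}\label{eq:rel}
(2+\eta\rho)\rho=0 .
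\end{equation}
Let $L=\S[\rho^{-1}]$ be the mapping telescope of $\rho$.
Then $\rho$ acts invertibly on $L$, and $\Hs(L)=\Hs[\rho^{-1}]$.
For odd $\ell$ this is zero, because $-1$ is an $\ell$'th power.
For $\ell=2$ the map $\eta$ is detected by $h_1=[\xi_1]$ in filtration $1$, so all Adams differentials are $h_1$-linear.

\subsection*{The spectral sequence}
Let $I$ be the fiber of $\S\to H$.
The Adams spectral sequence of $X$ comes from the tower $X_s=I^{\wedge s}\wedge X$, $s\geq0$.
Since $H\wedge H$ is free, for every $X$ we have
\[
E_2^s(X)_{n,w}=\Ext_{\A}^{s,(n+s,w)}(\Hs,\Hs(X)),\qquad
d_r\colon E_r^s(X)_{n,w}\to E_r^{s+r}(X)_{n-1,w}.
\]
A cofiber sequence which is short exact in homology gives a long exact sequence of $E_2$-terms.
Any tower over $X$ whose maps become null after smashing with $H$, and whose cofibers are $H$-modules, gives the same spectral sequence from $E_2$ on.
This is the formal comparison theorem for Adams resolutions \cite[\S1]{Mil}.

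For $r\geq2$ write $E_r^s=Z_r^s/B_r^s$ with $B_r^s\subset Z_r^s\subset E_2^s$, and put $RE_\infty^s=\limone_r Z_r^s$.
The groups of stem $n$ and weight $w$ form the \emph{column} $(n,w)$.
We say that a column \emph{degenerates} if there is an $r_0$ such that every $d_r$ leaving it with $r\geq r_0$ is zero.
In that case $RE_\infty$ vanishes in the column.

Let $X_\infty=\operatorname{holim}_s X_s$ and $D^s=\pi_{*,*}(X_s/X_\infty)$.
The spectral sequence is that of the exact couple
\[
D^{s+1}_{n,w}\xrightarrow{\ i\ }D^s_{n,w}\xrightarrow{\ j\ }E_1^s(X)_{n,w}\xrightarrow{\ \partial\ }D^{s+1}_{n-1,w},
\]
and $\lim_s D^s=\limone_s D^s=0$.
The abutment $D^0=\pi_{*,*}(X^\wedge_H)$ is filtered by the images $G^s$ of the $D^s$.
This filtration is complete, as $\limone_s G^s$ is a quotient of $\limone_s D^s$.
Strong convergence in bidegree $(n,w)$ means that in this bidegree $\bigcap_s G^s=0$ and $G^s/G^{s+1}\to E^s_\infty$ is bijective for all $s$.
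It holds in all bidegrees if and only if $RE_\infty=0$ \cite[Theorem 7.3]{Boa}.
We need Boardman's criterion one bidegree at a time.

\begin{lemma}\label{lem:boardman}
If the columns $(n,w)$ and $(n+1,w)$ degenerate, the spectral sequence converges strongly in bidegree $(n,w)$.
\end{lemma}
\begin{proof}
Put $Q^s=\bigcap_r i^rD^{s+r}$. By \cite[Lemma 5.6]{Boa} there are exact sequences
\[
0\to (G^s/G^{s+1})_{p,w}\to E^s_\infty(X)_{p,w}\to Q^{s+1}_{p-1,w}\to Q^s_{p-1,w}\to RE^s_\infty(X)_{p,w}.
\]
For $p=n$ and $p=n+1$ the groups $Q^s_{p-1,w}$ thus form a tower of surjections.
Its limit lies in $\lim_s D^s=0$, so the groups are zero.
The case $p=n$ identifies $E_\infty$, and the case $p=n+1$ gives $\bigcap_sG^s_{n,w}=Q^0_{n,w}=0$.
\end{proof}

\section{Ext in high filtration}
\label{sec:high}
In this section we determine each column of $E_2(\S)$ above some filtration, at all primes.
We start with two observations about the Bockstein.

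\begin{lemma}\label{lem:bockstein}
Naturally in $X$, the group $E_2^s(X\wedge\HZ)$ is the kernel of $\beta$ on $\Hs(X)$ for $s=0$, and the homology of $(\Hs(X),\beta)$ for $s>0$.
For $r\geq2$ we have
\[
Z_r^0(\HZ)_{n,w}=U_r(n,w),\qquad Z_r^s(\HZ)_{n,w}=U_r(n,w)/\beta H_{n+1,w}\quad(s>0).
\]
\end{lemma}
\begin{proof}
In the tower $\cdots\xrightarrow{\ell}X\wedge\HZ\xrightarrow{\ell}X\wedge\HZ$ the maps are null after smashing with $H$, and the cofibers are $X\wedge H$.
So it computes the Adams spectral sequence of $X\wedge \HZ$.
It has $E_1^s=\Hs(X)$ for $s\geq0$ and $d_1=\pm\beta$.
A class survives to $E_r$ exactly when it lifts to the cofiber $X\wedge\HZ/\ell^r$ of $r$ consecutive maps.
\end{proof}

\begin{lemma}\label{lem:koszul}
There is an acyclic complex $W$ of bigraded $\F_\ell$-vector spaces, concentrated in bidegrees $(p,q)$ with $p\geq1$ and $p-q\geq\ell-2$, and a natural isomorphism of complexes
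\[
(\Hs(X\wedge J^a),\beta)\cong(\Hs(X),\beta)\otimes W^{\otimes a}.
\]
In particular $E_2^s(X\wedge J^a\wedge\HZ)=0$ for all $X$ and all $a,s>0$.
\end{lemma}
\begin{proof}
The cofiber sequence $H\wedge\HZ\to H\wedge H\to\Sigma H\wedge\HZ$ of $H$-modules splits, since $\ell$ is zero on $H$.
Hence $\Hs(\HZ)$ is the kernel of $\beta'$ on $\A$.

Let $\Gamma$ be the $\F_\ell$-span of the basis monomials not involving $\tau_0$, so that $\A=\Hs\otimes(\Gamma\oplus\tau_0\Gamma)$.
By \eqref{eq:bock}, $(\Gamma,\beta')$ is the Koszul complex of the sequence $\xi_1,\xi_2,\dots$ in $\F_\ell[\xi_1,\xi_2,\dots]$.
Its homology is $\F_\ell\cdot1$.
For $x\in\Gamma$ put
\[
\varphi(x)=\beta'(\tau_0x)=\pm x\pm\tau_0\beta'x .
\]
Then $\varphi$ is injective and $\Gamma\oplus\tau_0\Gamma=\varphi(\Gamma)\oplus\tau_0\Gamma$.
The map $\beta'$ is zero on $\varphi(\Gamma)$ and injective on $\tau_0\Gamma$, so $\Hs(\HZ)=\Hs\otimes\varphi(\Gamma)$.
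Moreover $\beta\varphi(x)=\pm\beta'x=\pm\varphi(\beta'x)$ by \eqref{eq:bock}.
Thus $\varphi(\Gamma)$ is closed under $\beta$, and
\[
W=\Sigma^{-1,0}\bigl(\varphi(\Gamma)/\F_\ell\cdot 1\bigr)
\]
is acyclic.
A nonconstant monomial in $\Gamma$ has topological degree at least $2$, and its topological degree exceeds its weight by at least $\ell-1$.
This gives the bounds on $W$.

The unit $H\to H\wedge\HZ$ is split by multiplication.
So $\Hs(J)=\Hs\otimes W$, and $H\wedge J$ is a retract of a free $H$-module.
The product map $\Hs(X)\otimes W\to\Hs(X\wedge J)$ is therefore bijective for all $X$.
It is a chain map by the Leibniz rule, and we iterate.
The last claim follows from Lemma \ref{lem:bockstein}, because over a field the tensor product of any complex with an acyclic one is acyclic.
\end{proof}

The splitting of $H\to H\wedge\HZ$ also gives, for every $X$, a short exact sequence of comodules
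\begin{equation}\label{eq:ses}
0\to\Hs(X)\to\Hs(X\wedge\HZ)\to\Hs(\Sigma X\wedge J)\to0 .
\end{equation}

\begin{proposition}\label{prop:J}
For fixed $(n,w)$ and $s\gg0$, the map $E_2^s(J)_{n,w}\to E_2^s(L\wedge J)_{n,w}$ is bijective.
\end{proposition}
\begin{proof}
Splice the sequences \eqref{eq:ses} for $X\wedge J$, $\Sigma X\wedge J^2$, \dots\ to get a resolution
\[
0\to\Hs(X\wedge J)\to\Hs(X\wedge J\wedge\HZ)\to\Hs(\Sigma X\wedge J^2\wedge\HZ)\to\cdots .
\]
By Lemma \ref{lem:koszul} the resolving comodules have no higher $\Ext$-groups, so their $\Ext^0$-groups form a complex which computes $E_2(X\wedge J)$.
By Lemma \ref{lem:bockstein}, $E_2^s(X\wedge J)_{n,w}$ is then the cohomology of
\[
C^{s-1}_{n+1,w}(X)\to C^s_{n,w}(X)\to C^{s+1}_{n-1,w}(X),\qquad
C^s(X)=\ker\bigl(\beta\text{ on }\Hs(X)\otimes W^{\otimes(s+1)}\bigr),
\]
naturally in $X$.
It remains to see that
\[
\Hs\otimes W^{\otimes a}\to\Hs[\rho^{-1}]\otimes W^{\otimes a}
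\]
is bijective in any fixed bidegree $(n,w)$ for $a\gg0$.
If $\ell$ is odd, the target is zero, and the source is zero for $a>n-w$.
If $\ell=2$, only coefficients of topological degree at most $n-a$ occur, so \eqref{eq:vcd} applies for $a>n+\vcd(F)$.
\end{proof}

\begin{theorem}\label{thm:split}
For fixed $(n,w)$ and $s\gg0$, the unit maps induce an isomorphism
\[
E_2^s(\S)_{n,w}\xrightarrow{\ \cong\ }E_2^s(\HZ)_{n,w}\oplus E_2^s(L)_{n,w}.
\]
\end{theorem}
\begin{proof}
From \eqref{eq:ses} we get a natural long exact sequence
\[
\cdots\to E_2^{s-1}(X\wedge J)_{n,w}\xrightarrow{\delta_X}E_2^s(X)_{n,w}\to E_2^s(X\wedge\HZ)_{n,w}\to E_2^s(X\wedge J)_{n-1,w}\xrightarrow{\delta_X}\cdots .
\]
The differential graded algebra $(\Hs(L),\beta)$ is acyclic: it is zero for odd $\ell$, and $\beta(\rho^{-1}\tau)=1$ for $\ell=2$.
By Lemma \ref{lem:bockstein}, $\delta_L$ is bijective for $s\geq2$.
By naturality and Proposition \ref{prop:J}, the composite
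\[
E_2^{s-1}(J)_{n,w}\xrightarrow{\delta_\S}E_2^s(\S)_{n,w}\to E_2^s(L)_{n,w}
\]
is bijective for $s\gg0$, and the same holds in stem $n-1$.
So for $s\gg0$ the map $E_2^s(\S)_{n,w}\to E_2^s(\HZ)_{n,w}$ is onto, and its kernel maps isomorphically to $E_2^s(L)_{n,w}$.
\end{proof}

\section{Ext after inverting $\rho$}
\label{sec:rho}
In this section we describe the second summand in Theorem \ref{thm:split}.
It is zero at odd primes.
Write $\Ext_{\mathrm{top}}$ for the cohomology of the topological mod $2$ Steenrod algebra.
We use the weakest form of Adams's vanishing theorem \cite{Ada}: $\Ext_{\mathrm{top}}^{s,s+m}=0$ if $m\neq0$ and $s>m$, while $\Ext_{\mathrm{top}}^{s,s}=\F_2\{h_0^s\}$.

\begin{lemma}\label{lem:rho}
Let $\ell=2$ and $K=k_*[\rho^{-1}]$.
In Milnor--Witt degree $0$ we have $E_2(L)=K[h_1]$.
In Milnor--Witt degree $m\neq0$ we have $E_2^s(L)=0$ for $s>m$.
\end{lemma}
\begin{proof}
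Once $\rho$ is inverted, the relation for $\tau_i^2$ can be solved for $\tau_{i+1}$, and $\tau_0=\rho^{-1}(\tau+\eta_R\tau)$.
Hence
\[
\A[\rho^{-1}]=K\otimes\F_2[\tau,\eta_R\tau]\otimes P,\qquad P=\F_2[\xi_1,\xi_2,\dots].
\]
The cosimplicial cobar construction which computes $E_2(L)$ is therefore the levelwise tensor product
\[
K\otimes\F_2[\tau]^{\otimes(\bullet+1)}\otimes P^{\otimes\bullet}.
\]
The first factor is constant.
The second is the Amitsur complex of $\F_2\to\F_2[\tau]$, and a retraction of this map contracts it onto $\F_2$.
The Eilenberg--Zilber and K\"unneth theorems give $E_2(L)=K\otimes\Ext_P(\F_2,\F_2)$.

The Hopf algebra $P$ is the topological dual Steenrod algebra, with degree $t$ placed in bidegree $(2t,t)$.
So $\Ext_{\mathrm{top}}^{s,t}$ lands in Milnor--Witt degree $(2t-s)-t=t-s$, and the topological class $h_0$ becomes $h_1=[\xi_1]$.
As $K$ has Milnor--Witt degree $0$, Adams's theorem finishes the proof.
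\end{proof}

\begin{corollary}\label{cor:L}
For any $\ell$, every column for $L$ degenerates, and $E_2^s(L/\ell)_{n,w}=0$ for fixed $(n,w)$ and $s\gg0$.
\end{corollary}
\begin{proof}
We may assume $\ell=2$.
Differentials lower the Milnor--Witt degree by one.
If $m\neq1$, a differential $d_r$ leaving Milnor--Witt degree $m$ has zero target for $r\geq m$.
For $m=1$, suppose inductively that the differentials before $d_r$ vanish in this degree.
Then the target of $d_r$ is $K[h_1]$, on which $h_1$ is injective.
The source is killed by $h_1^2$, so $d_r=0$.

By \eqref{eq:rel} we have $2=-\eta\rho$ on $L$, and so $L/2\simeq L/\eta$.
The long exact sequence computing $E_2(L/\eta)$ has multiplication by $h_1$ on $E_2(L)$ as its connecting map.
By Lemma \ref{lem:rho} this is bijective in each Milnor--Witt degree for $s\gg0$.
\end{proof}

\section{Strong convergence for the sphere and Moore spectra}
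\label{sec:strong}
In this section we pass from $E_2$-pages to convergence.
Theorem \ref{thm:split} says nothing about classes of low filtration, but it does control the targets of their long differentials.
The next lemma makes this precise.

\begin{lemma}\label{lem:compare}
Suppose $f\colon X\to Y$ is bijective on $E_2^s$ in the columns $(n,w)$ and $(n-1,w)$ for all $s\geq s_0$, where $s_0\geq 0$.
\begin{enumerate}
\item The map $Z_r^s(X)_{n,w}\to Z_r^s(Y)_{n,w}$ is bijective for all $s\geq s_0$ and $r\geq2$.
\item If the column $(n,w)$ degenerates for $Y$, then it degenerates for $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the natural exact sequences
\[
0\to Z_{r+1}^s\to Z_r^s\xrightarrow{d_r}E_2^{s+r}/B_r^{s+r}\to E_2^{s+r}/B_{r+1}^{s+r}\to0,
\]
in which the first two groups lie in stem $n$ and the last two in stem $n-1$.
We claim that $f$ is bijective on $Z_r^s$ for $s\geq s_0$, and on $E_2^t/B_r^t$ for $t\geq s_0+r-1$.
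For $r=2$ this is the hypothesis.
If it holds for $r$, then $f$ is bijective on the two middle terms whenever $s\geq s_0$, and hence on the outer terms.
This is the claim for $r+1$, and (1) follows.

Suppose that for $Y$ the differentials $d_r$ with $r\geq r_0\geq 2$ vanish on the column $(n,w)$.
For $r\geq r_0$ and $t\geq s_0+r_0$ the composite
\[
(E_2^t/B^t_{r_0})(X)\to(E_2^t/B_r^t)(X)\to(E_2^t/B_r^t)(Y)=(E_2^t/B_{r_0}^t)(Y)
\]
is bijective in stem $n-1$, so $B_r^t(X)=B_{r_0}^t(X)$ there.
A differential $d_r$ with $r\geq s_0+r_0$ lands in such a filtration $t$, and is therefore zero.
\end{proof}

\begin{theorem}\label{thm:criterion}
If the descending chain $U_1(n,w)\supset U_2(n,w)\supset\cdots$ is eventually constant, then the column $(n,w)$ for $\S$ degenerates.
For any fixed $(n,w)$ and all $s\gg0$ we have
\[
RE_\infty^s(\S)_{n,w}\cong RE_\infty^s(\HZ)_{n,w}.
\]
\end{theorem}
\begin{proof}
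By Theorem \ref{thm:split}, Lemma \ref{lem:compare} applies to $\S\to\HZ\vee L$.
Every column for $L$ degenerates by Corollary \ref{cor:L}.
If the chain is eventually constant, the column $(n,w)$ for $\HZ$ degenerates by Lemma \ref{lem:bockstein}.
The two claims now follow from parts (2) and (1) of Lemma \ref{lem:compare}, respectively.
\end{proof}

\begin{corollary}\label{cor:sphere}
In the mod $\ell$ motivic Adams spectral sequence for $\S$, every column $(n,w)$ with $n\geq0$ degenerates.
In all stems $n\geq 0$ and all weights, $RE_\infty$ vanishes and the spectral sequence converges strongly to $\pi_{n,w}(\S^\wedge_H)$.
\end{corollary}
\begin{proof}
The group $H_{n,w}$ is zero for $n>0$ and has order at most $\ell$ for $n=0$.
Any descending chain of subgroups is eventually constant.
Apply Theorem \ref{thm:criterion} and Lemma \ref{lem:boardman}.
\end{proof}

For Moore spectra we use a property that is preserved by extensions.
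Call $X$ \emph{bounded} if for each $(n,w)$ there is an $r$ such that $i^r\colon D^{s+r}_{n,w}\to D^s_{n,w}$ is zero for all $s\geq 0$.

\begin{lemma}\label{lem:bounded}
\leavevmode
\begin{enumerate}
\item If $E_2^s(X)_{n,w}=0$ for each fixed $(n,w)$ and $s\gg0$, then $X$ is bounded.
\item If $X'\to X\to X''$ is a cofiber sequence with $X'$ and $X''$ bounded, then $X$ is bounded.
\item If $X$ is bounded, then all its columns degenerate.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $E_2^s(X)_{n,w}=0$ for $s\geq s_0\geq1$, and let $x\in D^s_{n,w}$ with $s\geq s_0$.
The $d_1$-cycle $jx$ is a boundary $j\partial y$.
Then $x-\partial y=ix'$ for some $x'$, and $ix=i^2x'$.
So the subgroups $iD^s_{n,w}$ with $s\geq s_0$ form a tower of surjections.
Its limit is zero, so they all vanish, and we can take $r=s_0$.

(2) The sequences $D^s(X')\to D^s(X)\to D^s(X'')$ are exact and compatible with $i$.
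If $r'$ and $r''$ work for $X'$ and $X''$ in a bidegree, then $r'+r''$ works for $X$.

(3) Choose $r$ for the bidegree $(n-1,w)$.
If $x\in E_1^s(X)_{n,w}$ survives to $E_{r+1}$, then $\partial x\in\im(i^r)=0$.
So all later differentials vanish on $x$.
\end{proof}

\begin{corollary}\label{cor:moore}
For every $e\geq1$, all columns of the mod $\ell$ motivic Adams spectral sequence for $\S/\ell^e$ degenerate, and the spectral sequence converges strongly.
\end{corollary}
\begin{proof}
The cofiber sequence $X\to X/\ell\to\Sigma X$ is short exact in homology.
By Theorem \ref{thm:split} and the five lemma, the map $\S/\ell\to H\vee L/\ell$ is bijective on $E_2^s$ in each column for $s\gg0$.
The target vanishes there, by Corollary \ref{cor:L} and because $E_2^s(H)=0$ for $s>0$.
So $\S/\ell$ is bounded by Lemma \ref{lem:bounded}(1).
By part (2) and the cofiber sequences $\S/\ell^{e-1}\to\S/\ell^e\to\S/\ell$, every $\S/\ell^e$ is bounded.
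Now use part (3) and Lemma \ref{lem:boardman}.
\end{proof}

\section{Higher Bocksteins over number fields}
\label{sec:number}
In this section $F$ is a number field, so that $\vcd(F)=2$.
We construct classes in stem $-1$ which support arbitrarily long differentials.

For a finite place $v\nmid\ell$ with residue field $\kappa(v)$ there are residue maps
\[
\partial_v\colon H^1(F,\Z/\ell^r(q))\to H^0(\kappa(v),\Z/\ell^r(q-1)),
\]
compatible with reduction of coefficients.
They send the product of the Kummer class $(u)$ with a class $c\in H^0(F,\Z/\ell^r(q-1))$ to $v(u)c$.
For a finite extension $F'/F$ they satisfy $\partial_v\cores_{F'/F}=\sum_{v'\mid v}\cores_{\kappa(v')/\kappa(v)}\partial_{v'}$.
See \cite[\S1]{Ros}.

\begin{lemma}\label{lem:number}
For $q\geq2$ the chain of groups $U_r=U_r(-1,-q)$ is not eventually constant.
\end{lemma}
\begin{proof}
The group $U_r$ is the image of $H^1(F,\Z/\ell^r(q))$ in $H^1(F,\Z/\ell(q))$.
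Fix $r$, let $\zeta$ be a primitive $\ell^r$'th root of unity, and put $F'=F(\zeta)$.
Choose a finite place $v\nmid\ell$ of $F$ which splits completely in $F'$; such places exist by Chebotarev's theorem.
Choose $u\in F'^\times$ with valuation $1$ at one place above $v$ and valuation $0$ at the other places above $v$.
The class
\[
x=\cores_{F'/F}\bigl((u)\cup\zeta^{\otimes(q-1)}\bigr)\in H^1(F,\Z/\ell^r(q))
\]
has residue $\partial_vx=\zeta^{\otimes(q-1)}$, a generator of $\Z/\ell^r(q-1)$.
Hence its reduction $\bar x\in U_r$ has nonzero residue.

Suppose $\bar x\in U_{r'}$.
The residue of a lift is nonzero mod $\ell$, so it is a generator of $\Z/\ell^{r'}(q-1)$ fixed by Frobenius.
Thus $\ell^{r'}$ divides $|\kappa(v)|^{q-1}-1$.
This integer is nonzero since $q\geq2$, so $\bar x\notin U_{r'}$ for large $r'$.
\end{proof}

\begin{corollary}\label{cor:number}
Over a number field, $RE_\infty^s(\S)_{-1,w}\neq0$ for each $w<-1$ and all $s\gg0$.
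Hence the mod $\ell$ motivic Adams spectral sequence for $\S$ does not converge strongly.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:criterion} it suffices to show that $\limone_rZ_r\neq0$, where $Z_r=Z_r^s(\HZ)_{-1,w}$ and $s>0$.
We use the counting argument of Gray \cite{Gra}.
The group $H^1(F,\Z/\ell(-w))$ is a colimit of finite groups over the countably many finite Galois extensions of $F$.
Its subquotient $Z_2$ is therefore countable.
By Lemmas \ref{lem:bockstein} and \ref{lem:number}, infinitely many of the surjections $Z_2/Z_{r+1}\to Z_2/Z_r$ have nonzero kernel, so $\lim_rZ_2/Z_r$ is uncountable.
The exact sequence
\[
Z_2\to\lim\nolimits_rZ_2/Z_r\to\limone_rZ_r\to0
\]
completes the proof.
\end{proof}

\end{document}
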